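\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cI{\mathcal{I}}
\def\one{\mathbf{1}}
\def\vp{\varphi}
\def\eps{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Sets of Integers Meeting All Homogeneous Progressions and
Independent Vectors with Equal Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The smallest subset of $\{1,\dots,n\}$ that meets every progression
$\{x,2x,\dots,sx\}$ with $sx\le n$ has $(c_s+o(1))n$ elements. Erd\H{o}s and
Spencer proved in 1995 that $c_s$ has order $1/(s\ln s)$. We obtain the
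asymptotic formula $c_s\sim\kappa/(s\ln s)$, where $\kappa$ is the value of an
explicit extremal problem in which no primes occur. The same formula holds
for the least asymptotic density of a set meeting all such progressions.

We also show that $1.68<\kappa<2.13$. The lower estimate comes from a sharp
inequality for linearly independent sets of vectors with a common sum.
\end{abstract}

\section{Introduction}

\subsection{Definitions and notation}\label{sec:def}

We write $[X]$ for the set of positive integers not exceeding $X$. The
\emph{homogeneous progressions} of length $s\ge2$ are the sets
$$H_s(x)=\{x,2x,\dots,sx\},\qquad x\in\N.$$
Let $f_s(n)$ be the least size of a set that meets all progressions $H_s(x)$
contained in $[n]$, and let $g_s(n)$ be the largest number of pairwise disjoint
ones among them. A set $S\subset\N$ that meets $H_s(x)$ for every $x\in\N$ is
called \emph{multiplicatively $[s]$-syndetic}. The asymptotic density of $S$,
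when it exists, is denoted by $\delta(S)$.

Let $M_s$ be the set of positive integers with no prime factor greater than
$s$, and $R_s$ the set of those with no prime factor in $[s]$. Each $x\in\N$
factors uniquely as $x=mr$ with $m\in M_s$ and $r\in R_s$. Put $L=\ln s$. By
periodicity and Mertens' theorem,
\begin{equation}\label{rough}
|R_s\cap[X]|=V_sX+O_s(1),\qquad
V_s=\prod_{p\le s}\left(1-\frac1p\right)\sim\frac{e^{-\gamma}}{L},
\end{equation}
where $\gamma$ is Euler's constant.

A \emph{shape} with $k\ge0$ parts is a sequence
$\alpha=(\alpha_1,\dots,\alpha_k)$ of reals with
$1\ge\alpha_1\ge\dots\ge\alpha_k>0$. Its \emph{size} is
$|\alpha|=\alpha_1+\dots+\alpha_k$. For $I\subset[k]$, the parts with indices
in $I$ form a shape $\alpha_I$. Let $\cA_k\subset\R^k$ be the space of shapes
with $k$ parts, and $\cA$ the topological disjoint union of these spaces. We
define a measure $\mu$ on $\cA$ by giving mass $1$ to the empty shape and
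setting
$$d\mu=\frac{d\alpha_1\cdots d\alpha_k}{\alpha_1\cdots\alpha_k}
\quad\text{on }\cA_k\quad(k\ge1).$$
A function $\vp:\cA\to[0,\infty)$ is \emph{admissible} if
\begin{equation}\label{adm}
\sum_{I:\ |\beta_I|=u}\vp(\beta_I)\le1
\quad\text{for all }\beta\in\cA\text{ and all }u\ge|\beta|-1.
\end{equation}
The sum is over sets of indices, so equal parts are distinguished. Finally,
$$\Lambda=\sup_\vp\int_\cA\vp\,d\mu,$$
where $\vp$ runs over continuous admissible functions with compact support.
The indicator function of the empty shape shows that $\Lambda\ge1$.

\subsection{Known results}\label{sec:known}

Graham, Spencer and Witsenhausen \cite{GSW} used the factorization $x=mr$ to
prove that the limit
$$c_s=\lim_{n\to\infty}f_s(n)/n$$
exists. Thus $1-c_s$ is the limiting density of the largest subsets of $[n]$
that contain no $H_s(x)$. One has $c_2=1/3$. The case $s=3$ is already
difficult: it was studied by Chung, Erd\H{o}s and Graham \cite{CEG}, and an
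explicit series for $c_3$ was found only recently \cite{LLY}. See \cite{Chap}
for the role of multiplicatively syndetic sets in Ramsey theory.

For large $s$, the best result known to us is due to Erd\H{o}s and Spencer.

\begin{thm}[\cite{ES}]\label{thmES}
We have $c_s=\Theta(1/(s\ln s))$.
\end{thm}

This leaves open the problem of an asymptotic formula for $c_s$.

The corresponding packing problem was considered by P\'or and Wood, in the
language of $s$-multiplicative Sidon sets.

\begin{thm}[\cite{PW}]\label{thmPW}
If first $n\to\infty$ and then $s\to\infty$, we have
$$e^{-\gamma}+o(1)\le\frac{g_s(n)}n\,s\ln s\le2e^{-\gamma}+o(1).$$
\end{thm}

We will use the prime number theorem and the following fractional form of
Pippenger's covering theorem (see \cite{Kahn,KaKa}).

\begin{thm}\label{thmPip}
For every $d\in\N$ and $\eta>0$ there is $\rho>0$ with the following property.
Suppose that the edges of a finite hypergraph have at most $d$ vertices each
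and carry non-negative weights $W(e)$. Suppose that the edges through any
vertex have total weight at least $1$, and the edges through any two distinct
vertices have total weight at most $\rho$. Then the vertices can be covered by
at most $(1+\eta)\sum_eW(e)$ edges.
\end{thm}

\subsection{Statement of new results}\label{sec:new}

\begin{thm}\label{thmMain}
As $s\to\infty$, we have
$$c_s\sim\frac{\kappa}{s\ln s},\qquad\text{where }\kappa=e^{-\gamma}\Lambda.$$
\end{thm}

The extremal sets in the definition of $f_s(n)$ depend on $n$. Asymptotically
nothing is lost if one set has to serve for all $n$.

\begin{thm}\label{thmInf}
The infimum of $\delta(S)$ over all multiplicatively $[s]$-syndetic sets $S$
that have an asymptotic density is $(\kappa+o(1))/(s\ln s)$.
\end{thm}

Let us explain where $\Lambda$ comes from. A number $m=p_1\cdots p_k\in M_s$
with $p_1\ge\dots\ge p_k$ has the shape
$$\sigma(m)=(\ln p_1/L,\dots,\ln p_k/L),$$
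and $\mu$ is the limiting distribution of $\sigma(m)$ when $m$ has weight $1/m$
and no small prime factors. If $t\in H_s(m)$, then $\sigma(m)$ is obtained from
$\sigma(t)$ by deleting parts of total size at most $1$. So (\ref{adm}) says
that progressions of about the same magnitude through a common point have total
weight at most $1$. We will show that these constraints alone determine the
asymptotics of $c_s$.

To estimate $\Lambda$, for $\alpha\in\cA_k$ put
$$N(\alpha)=\max\Big\{\prod_{i=1}^k(n_i+1):\ n_i\in\Z,\ n_i\ge0,\
\sum_{i=1}^kn_i\alpha_i\le1\Big\}.$$

\begin{thm}\label{thmConst}
We have
$$1+\sum_{k=1}^\infty\frac{k^k}{k!\,(k-1)!}
\sum_{j=1}^k(-1)^{j+1}\binom kj\ln(j+1)
\le\Lambda\le\int_\cA\frac{d\mu(\alpha)}{N(\alpha)}.$$
In particular, $3<\Lambda<3.78$ and $1.68<\kappa<2.13$.
\end{thm}

The lower estimate rests on the following inequality.

\begin{thm}\label{thmVec}
Let $v_1,\dots,v_n$ and $u\ne0$ be vectors in a real vector space. Let $\cI$ be
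a family of subsets of $[n]$ such that for each $I\in\cI$ the vectors $v_i$,
$i\in I$, are linearly independent and have sum $u$. If $p_i\ge0$ and
$p_1+\dots+p_n=1$, then
$$\sum_{I\in\cI}|I|^{|I|}\prod_{i\in I}p_i\le1.$$
\end{thm}

For example, among $n$ vectors at most $(n/k)^k$ linearly independent $k$-sets
have the same sum. When $k\mid n$, this is attained by $n/k$ copies of a basis
of $\R^k$.

A short additional argument removes the factor $2$ from Theorem~\ref{thmPW}.
It follows that the covering number is eventually more than three times the
packing number.

\begin{cor}\label{corPack}
If first $n\to\infty$ and then $s\to\infty$, we have
$$g_s(n)=(e^{-\gamma}+o(1))\frac n{s\ln s}
\qquad\text{and}\qquad\frac{f_s(n)}{g_s(n)}=\Lambda+o(1).$$
\end{cor}

\section{The Proof of Theorem~\ref{thmMain} and Theorem~\ref{thmInf}}

In this section $o(1)$ refers to $s\to\infty$.

\subsection{A lower estimate}

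\begin{lemma}\label{lower}
We have $\liminf_{s\to\infty}sc_s/V_s\ge\Lambda$.
\end{lemma}

\begin{proof}
Let $\vp$ be continuous and admissible, with compact support. There are $k$ and
$\eps>0$ such that every shape in the support has at most $k$ parts, each at
least $\eps$. For $m\in M_s$ put $w(m)=\vp(\sigma(m))$ if $m$ is squarefree,
and $w(m)=0$ otherwise. By Mertens' theorem, the measure with mass $1/p$ at
each point $\ln p/L$ converges weakly on $[\eps,1]$ to $da/a$. Tuples of primes
with a repetition contribute $O_\vp(s^{-\eps})$. Hence
\begin{equation}\label{wsum}
\sum_{m\in M_s}\frac{w(m)}m=\int\vp\,d\mu+o(1).
\end{equation}

Fix $J>1$ and $\eta>0$. We claim that for large $s$ every non-empty finite set
$G\subset M_s$ with
\begin{equation}\label{Gcond}
\max G\le J\min G,\qquad\lcm G\le s\min G
\end{equation}
satisfies $\sum_{m\in G}w(m)\le1+\eta$.

Suppose this fails for infinitely many $s$. We may assume that $w>0$ on $G$.
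Then $t=\lcm G\le s^{k+1}$ is squarefree and its prime factors lie in
$[s^\eps,s]$, so there are at most $(k+1)/\eps$ of them. The shapes of the
elements of $G$ are $\sigma(t)_I$, where $I$ runs over a family $\cI$. Along a
subsequence, the number of prime factors and the family $\cI$ are constant,
and $\sigma(t)$ tends to a shape $\beta$. By (\ref{Gcond}), the sizes
$|\beta_I|$, $I\in\cI$, have a common value $u\ge|\beta|-1$. By continuity,
$\sum_{I\in\cI}\vp(\beta_I)\ge1+\eta$. This contradicts (\ref{adm}) and proves
the claim.

Now let $X=n/s$, and give the progression $H_s(x)$ with $x=mr\in(X/J,X]$ the
weight $w(m)$. Those of these progressions that pass through a given point have
the same $r$, and their values of $m$ satisfy (\ref{Gcond}). Their total weight
is therefore at most $1+\eta$. By (\ref{rough}),
$$(1+\eta)f_s(n)\ge\left(1-\frac1J\right)V_sX\sum_{m\in M_s}\frac{w(m)}m
+O_{s,\vp}(1).$$
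Let $n\to\infty$ and apply (\ref{wsum}). As $J$, $\eta$ and $\vp$ are
arbitrary, the lemma follows.
\end{proof}

In particular, $\Lambda$ is finite, by Theorem~\ref{thmES}.

\subsection{The dual problem}

Fix $k\in\N$ and $0<\eps<1/2$. Let $U\subset\cA$ be the open set of shapes
with at most $k$ parts, each greater than $\eps$. Let $\Omega$ be the set of
pairs $(\beta,\cI)$ such that
\begin{itemize}
\item $\beta$ is a shape whose parts are all at least $\eps$;
\item $\cI$ is a non-empty family of sets of indices of $\beta$, each with at
most $k$ elements;
\item the sizes $|\beta_I|$, $I\in\cI$, have a common value $u\ge|\beta|-1$.
\end{itemize}
Here $\beta$ has at most $(k+1)/\eps$ parts, so $\Omega$ is a finite disjoint
union of compact polytopes. For a function $\vp$ on $\cA$ define
$$\vp^*(\beta,\cI)=\sum_{I\in\cI}\vp(\beta_I).$$

\begin{lemma}\label{dual}
There is a Borel measure $\nu$ on $\Omega$ of total mass $\Lambda$ such that
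\begin{equation}\label{dualineq}
\int_\Omega\vp^*\,d\nu\ge\int_\cA\vp\,d\mu
\end{equation}
for every Borel function $\vp\ge0$ vanishing outside $U$.
\end{lemma}

\begin{proof}
First consider continuous functions $\vp\ge0$ with compact support in $U$. If
$\vp^*\le1$, then $\vp$ is admissible. Indeed, given a non-zero sum in
(\ref{adm}), we obtain a point of $\Omega$ by discarding its zero terms and
the parts of $\beta$ that occur in no remaining term. By homogeneity,
$\int\vp\,d\mu\le\Lambda\max\vp^*$ for all $\vp$ under consideration.

Thus the functions $\Lambda\vp^*-\int\vp\,d\mu$ form a convex cone in
$C(\Omega)$ that is disjoint from the open convex cone of strictly negative
functions. By the Hahn--Banach and Riesz theorems, there is a probability
measure $\nu_0$ on $\Omega$ for which all these functions have non-negative
integral. The measure $\nu=\Lambda\nu_0$ satisfies (\ref{dualineq}) for our
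continuous functions. Both sides of (\ref{dualineq}) are integrals of $\vp$
against finite Borel measures on $U$, so by regularity the inequality extends
to Borel functions.
\end{proof}

Applying the lemma to the restriction of $\vp$ to $U$, and letting $\eps\to0$
and $k\to\infty$, we get
\begin{equation}\label{borel}
\int\vp\,d\mu\le\Lambda\quad\text{for every admissible Borel function }\vp.
\end{equation}

\subsection{Clusters}

Let $B\ge0$. A non-empty finite set $G\subset\N$ is a \emph{$B$-cluster} if
$\lcm G\le e^B\min G$. Non-empty subsets of $B$-clusters are $B$-clusters. For
$A\subset\N$ define
$$\cost_B(A)=\inf\sum_G\frac1{\min G},$$
where the infimum is over all families of $B$-clusters $G$ whose union contains
$A$. The cost is monotone and subadditive in $A$, is non-increasing in $B$, and
is at most $\sum_{a\in A}1/a$. If $G$ is a $B$-cluster and $G'$ is a
$B'$-cluster, then the product set $GG'$ is a $(B+B')$-cluster with minimum
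$\min G\cdot\min G'$. Therefore
\begin{equation}\label{submult}
\cost_{B+B'}(AA')\le\cost_B(A)\cost_{B'}(A').
\end{equation}
The implied constants in the next two lemmas are absolute.

\begin{lemma}\label{primes}
Let $z\ge K\ge1$ and $B>0$, and let $P$ be the set of primes in $(K,z]$. Then
$$\cost_B(P)\ll\frac1K+\frac{\ln z}B.$$
\end{lemma}

\begin{proof}
Let $q_1$ be the least prime greater than $K$, and let $q_{j+1}$ be the least
prime such that $\sum_{q_j<p\le q_{j+1}}\ln p>B$. The primes in $[q_j,q_{j+1})$
form a $B$-cluster, and
$$\frac1{q_{j+1}}\le\frac1B\sum_{q_j<p\le q_{j+1}}\frac{\ln p}p.$$
Hence $\sum_{q_j\le z}1/q_j\le1/K+B^{-1}\sum_{p\le z}(\ln p)/p$, and the last
sum is $O(\ln z)$.
\end{proof}

The following lemma is the upper bound of Theorem~\ref{thmES} in the form that
we need.

\begin{lemma}\label{smooth}
We have $\cost_{L/2}(M_s)\ll1$.
\end{lemma}

\begin{proof}
Put $z_j=s^{4^{-j}}$ and $B_j=L/2^{j+2}$, and consider those $j\ge0$ for which
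$z_j\ge2$. Let $P_j$ be the set of primes in $(z_{j+1},z_j]$, and $A_j$ the set
of integers composed of these primes. By Mertens' theorem,
$\cost_0(A_j)\le\sum_{a\in A_j}1/a\ll1$. Since $A_j=\{1\}\cup P_jA_j$,
Lemma~\ref{primes} and (\ref{submult}) give
$$\cost_{B_j}(A_j)\le1+O\left(z_{j+1}^{-1}+2^{-j}\right).$$
The error terms have a bounded sum, because $z_j=z_{j+1}^4$ and
$z_{j+1}\ge2^{1/4}$. The set $M_s$ is the product of the sets $A_j$, and
$\sum B_j\le L/2$. It remains to apply (\ref{submult}) again.
\end{proof}

\subsection{Numbers with large prime factors}

\begin{lemma}\label{large}
Fix $k\in\N$ and $0<\eps<1/2$. Let $E$ be the set of squarefree numbers,
including $1$, that have at most $k$ prime factors, all in
$(s^\eps,s^{1-\eps}]$. Then
$$\cost_{(1-\eps/4)L}(E)\le\Lambda+o(1).$$
\end{lemma}

\begin{proof}
We turn the measure $\nu$ of Lemma~\ref{dual} into a fractional cover of $E$
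by clusters, and then apply Theorem~\ref{thmPip}. Implied constants may depend
on $k$ and $\eps$.

\emph{Random clusters.} By the prime number theorem, there is a constant $b$
such that $\sum_{q\le x}1/q=\ln\ln x+b+o(1/\ln x)$ as $x\to\infty$, where $q$
runs over primes. To each prime $p$ attach the interval
$$\Delta_p=\Big(\sum_{q<p}\frac1q-b,\ \sum_{q\le p}\frac1q-b\Big].$$
These intervals partition $(-b,\infty)$, and $\Delta_p$ has length exactly
$1/p$. Moreover, $e^y-\ln p\to0$ as $p\to\infty$, uniformly for $y\in\Delta_p$.

Put $\ell=(1-\eps/2)L$. Given $(\beta,\cI)\in\Omega$, take independent random
variables $\xi_i$ uniform on $[0,L^{-2}]$, and define primes $p_i$ by
$$\ln(\ell\beta_i)+\xi_i\in\Delta_{p_i}.$$
Then $\ln p_i=\ell\beta_i+o(1)$ uniformly. Let
$$m_I=\prod_{i\in I}p_i,\qquad G=\{m_I:\ I\in\cI\}.$$
Every $m_I$ divides the product of all the $p_i$, with quotient at most
$e^{\ell+o(1)}$. So for large $s$ the set $G$ is a $(1-\eps/4)L$-cluster.
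Also,
\begin{equation}\label{narrow}
|G|\le2^{(k+1)/\eps},\qquad\max G=(1+o(1))\min G.
\end{equation}
Denote by $\tilde\nu$ the product of $\nu$ and the distribution of the
$\xi_i$. Its total mass is $\Lambda$.

\emph{Degrees and codegrees.} For a prime $q$ and $a>0$ put
$\psi_q(a)=\PP(\ln(\ell a)+\xi_1\in\Delta_q)$. Then
$$\psi_q(a)\le\frac{L^2}q,\qquad\int_0^\infty\psi_q(a)\frac{da}a=\frac1q.$$
If $s^\eps<q\le s^{1-\eps}$ and $\psi_q(a)>0$, then $a=\ell^{-1}\ln q+o(1)$,
and hence $\eps<a<1$ for large $s$. For $m=q_1\cdots q_j\in E$ define
$$\vp_m(\alpha)=\sum_\pi\prod_{i=1}^j\psi_{q_{\pi(i)}}(\alpha_i)
\qquad(\alpha\in\cA_j),$$
where $\pi$ runs over the permutations of $[j]$, and let $\vp_m=0$ outside
$\cA_j$. This function vanishes outside $U$, and
$$\PP(m_I=m)=\vp_m(\beta_I)\ll\frac{L^{2k}}m,\qquad\int\vp_m\,d\mu=\frac1m.$$

Let $I,I'\in\cI$ be distinct. Since $|\beta_I|=|\beta_{I'}|$, there is an index
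$i\in I'\setminus I$. The prime $p_i$ is independent of $m_I$, and it divides a
given $m'\in E$ with probability at most $kL^2s^{-\eps}$. Thus for all
$m,m'\in E$, equal or not,
$$\PP(m_I=m,\ m_{I'}=m')\ll\frac{L^{2k+2}s^{-\eps}}m.$$
By (\ref{dualineq}), the integral of $\sum_{I\in\cI}\PP(m_I=m)$ with respect to
$\nu$ is at least $1/m$. Using Bonferroni's inequality, we obtain
\begin{equation}\label{degrees}
\tilde\nu(m\in G)\ge\frac{1-\rho}m,\qquad
\tilde\nu(m,m'\in G)\le\frac\rho m\qquad(m,m'\in E,\ m\ne m'),
\end{equation}
with some $\rho=o(1)$ independent of $m$ and $m'$.

\emph{Rounding.} Fix $\eta>0$. For $\theta\in[0,1)$ and $h\in\Z$ put
$Y_h=e^{\eta(h+\theta)}$ and $E_h=E\cap[Y_h,Y_{h+1})$. By (\ref{narrow}), each
$G$ meets at most two of the sets $E_h$, and it meets two only for a set of
$\theta$ of measure $o(1)$. By averaging, we can choose $\theta$ so that
\begin{equation}\label{slices}
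\sum_h\tilde\nu(G\cap E_h\ne\emptyset)\le\Lambda+o(1).
\end{equation}
Consider the hypergraph on $E_h$ whose edges are the non-empty sets
$C$ of the form $G\cap E_h$, with weights
$$W(C)=\frac{Y_{h+1}}{1-\rho}\,\tilde\nu(G\cap E_h=C).$$
By (\ref{degrees}), the weight through each vertex is at least $1$, and the
weight through each pair is at most $e^\eta\rho/(1-\rho)$. So for large $s$
Theorem~\ref{thmPip} applies to all $h$ at once. Each edge is a cluster with
minimum at least $Y_h$, and therefore
$$\cost_{(1-\eps/4)L}(E_h)\le\frac{(1+\eta)e^\eta}{1-\rho}\,
\tilde\nu(G\cap E_h\ne\emptyset).$$
Sum over $h$ and use (\ref{slices}). Since $\eta$ is arbitrary, the lemma is
proved.
\end{proof}

\subsection{An upper estimate}

\begin{lemma}\label{upper}
For every fixed $J>1$ we have $\cost_{L-\ln J}(M_s)\le\Lambda+o(1)$.
\end{lemma}

\begin{proof}
Fix $0<\eps<1/2$ and integers $K\ge2$, $k\ge1$. Let $P$ consist of the primes
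in $(K,s^\eps]$, the primes in $(s^{1-\eps},s]$, the squares of the primes
greater than $K$, and the powers $p^{K+1}$ of the primes $p\le K$. We apply
Lemma~\ref{primes} to the first of these four sets and bound the costs of the
others by their sums of reciprocals. For large $s$ this gives
$\cost_{L/4}(P)\ll1/K+\eps$. By (\ref{submult}) and Lemma~\ref{smooth},
$$\cost_{3L/4}(PM_s)\ll1/K+\eps,$$
with an absolute implied constant.

An element of $M_s\setminus PM_s$ has the form $am$, where $a$ divides
$D=\prod_{p\le K}p^K$, and $m$ is squarefree with all prime factors in
$(s^\eps,s^{1-\eps}]$. The divisors of $D$ form a single $(\ln D)$-cluster with
minimum $1$. Lemma~\ref{large} deals with the numbers $m$ having at most $k$
prime factors. For large $s$, the sum of the reciprocals of the other $m$ is at
most
$$\tau(\eps,k)=\sum_{j>k}\frac{(\ln(1/\eps))^j}{j!}.$$
Also $(1-\eps/4)L+\ln D\le L-\ln J$ for large $s$. Hence, by (\ref{submult}),
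$$\limsup_{s\to\infty}\cost_{L-\ln J}(M_s)\le\Lambda+\tau(\eps,k)+O(1/K+\eps).$$
Let $k\to\infty$, and then $K\to\infty$ and $\eps\to0$.
\end{proof}

We now repeat one subset of $M_s$ along all $r\in R_s$. Khovanova and Konyagin
\cite[Subsection~2.2]{KK} use this construction to produce extremal
quotient-free sets that have an asymptotic density.

\begin{proof}[Proof of Theorem~\ref{thmMain} and Theorem~\ref{thmInf}]
Fix $J>1$. By Lemma~\ref{upper}, we can cover $M_s$ by sets $G\subset M_s$ with
$$\lcm G\le\frac sJ\min G,\qquad\sum_G\frac1{\min G}\le\Lambda+o(1).$$
Let $t_G$ be the largest multiple of $\lcm G$ not exceeding $s\min G$. Then
$t_G\in H_s(m)$ for every $m\in G$, so $t_G\in M_s$. Moreover,
$t_G\ge(1-1/J)s\min G$. Let $T$ be the set of all $t_G$, and put $S=TR_s$.

If $x=mr$ and $m\in G$, then $t_Gr\in S\cap H_s(x)$. Thus $S$ is
multiplicatively $[s]$-syndetic. Since
$|S\cap[X]|=\sum_{t\in T}|R_s\cap[X/t]|$, dominated convergence and
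(\ref{rough}) show that $\delta(S)$ exists and
$$\delta(S)=V_s\sum_{t\in T}\frac1t\le
\frac{V_s}s\cdot\frac{\Lambda+o(1)}{1-1/J}.$$
On the other hand, any multiplicatively $[s]$-syndetic set has at least
$f_s(n)$ elements in $[n]$. Hence the infimum in Theorem~\ref{thmInf} lies
between $c_s$ and $\delta(S)$. As $J$ is arbitrary, both theorems follow from
Lemma~\ref{lower} and (\ref{rough}).
\end{proof}

\section{The Proof of Theorem~\ref{thmVec}}

We may assume that $\cI$ is non-empty. Let $F(p)$ be the left-hand side of the
inequality. Among the points of the simplex at which $F$ is largest, choose $p$
with the smallest support. Discard the indices with $p_i=0$ and the sets
containing them, so that all $p_i$ are now positive.

Any two indices $i\ne j$ lie in a common member of $\cI$. Otherwise $F$ would
be affine, hence constant, as we move mass from $p_i$ to $p_j$, and the support
could be reduced. This step is the classical argument of Motzkin and Straus
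\cite{MS} (see \cite{FR} for hypergraphs). We will use the second and third
derivatives of $F$ at $p$ to show that $\cI$ has only one member.

Choose $I\in\cI$ at random, with probability
$|I|^{|I|}\prod_{i\in I}p_i/F(p)$, and let $x_i=\PP(i\in I)$. Then
$x_i=p_i\,\partial_iF(p)/F(p)$. All partial derivatives are equal at an
interior maximum, so $x_i=p_i\,\E|I|>0$. For $f,g,h\in\R^n$ write
$f(I)=\sum_{i\in I}f_i$, and define
$$\langle f,g\rangle=\sum_ix_if_ig_i,\qquad
Q(f,g)=\E\sum f_ig_j,\qquad C(f,g,h)=\E\sum f_ig_jh_l,$$
where the last two sums are over ordered pairs and triples of distinct elements
of $I$. Products of vectors are taken coordinatewise, $\one$ is the all-ones
vector, and $e_i$ are the coordinate vectors. Orthogonality refers to
$\langle\cdot,\cdot\rangle$. Note that
\begin{equation}\label{Qform}
\E f(I)=\langle f,\one\rangle,\qquad Q(f,g)=\E f(I)g(I)-\langle f,g\rangle.
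\end{equation}

If $h\perp\one$, then $p(\one+th)$ lies in the simplex for small $|t|$, and
$$\frac{F(p(\one+th))}{F(p)}=\E\prod_{i\in I}(1+th_i)
=1+\frac{t^2}2Q(h,h)+\frac{t^3}6C(h,h,h)+O(t^4).$$
By maximality, for such $h$ we have
\begin{equation}\label{local}
Q(h,h)\le0,\qquad\text{and}\qquad Q(h,h)=0\ \text{ implies }\ C(h,h,h)=0.
\end{equation}

\emph{The second derivative.} Let $r$ be the dimension of the span of the
$v_i$. Let $W_0$ consist of the vectors $(\lambda(v_1),\dots,\lambda(v_n))$,
where $\lambda$ is a linear functional with $\lambda(u)=0$. Then
$\dim W_0=r-1$. If $f\in W_0$, then $f(I)=0$ for all $I\in\cI$, so $f\perp\one$
and $Q(f,f)=-\langle f,f\rangle$. Put $W=W_0\oplus\R\one$ and $Z=W^\perp$.

The trace of $Q$ with respect to our inner product is zero, since the $e_i$ are
orthogonal and $Q(e_i,e_i)=0$. Computing the same trace on
$\R\one\oplus W_0\oplus Z$, we find
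$$0=\left(\frac{\E|I|^2}{\E|I|}-1\right)-(r-1)+\tr Q|_Z
=\frac{\E\big(|I|(|I|-r)\big)}{\E|I|}+\tr Q|_Z.$$
Linear independence gives $1\le|I|\le r$, and $Q$ is negative semidefinite on
$Z$ by (\ref{local}). So both terms on the right vanish. Therefore $|I|=r$ for
all $I\in\cI$, and $Q$ vanishes on $Z\times Z$. By (\ref{local}) and
polarization, $C$ vanishes on $Z\times Z\times Z$.

Since $|I|$ is constant, every $f\in W$ satisfies
\begin{equation}\label{onW}
f(I)=\langle f,\one\rangle\quad(I\in\cI),\qquad
Q(f,g)=\langle f,\one\rangle\langle g,\one\rangle-\langle f,g\rangle
\quad(g\in\R^n).
\end{equation}
Thus $Q$ vanishes on $W\times Z$ as well, and so
\begin{equation}\label{kernel}
Q(g,h)=0\qquad(g\in\R^n,\ h\in Z).
\end{equation}

\emph{The third derivative.} Fix $i$, and write $e_i=f+g$ with $f\in W$ and
$g\in Z$. Let $h\in Z$. For any $g'\in\R^n$, we sum first over the index
belonging to $f$ and use (\ref{onW}) and (\ref{kernel}) to get
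$$C(f,g',h)=\langle f,\one\rangle Q(g',h)-Q(fg',h)-Q(g',fh)=-Q(g',fh).$$
For $g'=g$ this is zero. For $g'=f$ it equals $\langle f^2,h\rangle$ by
(\ref{onW}), because $\langle fh,\one\rangle=\langle f,h\rangle=0$. Hence
$$0=C(e_i,e_i,h)=C(f,f,h)+2C(f,g,h)+C(g,g,h)=\langle f^2,h\rangle.$$
This holds for all $h\in Z$, so $f^2\in W$.

Next, $\langle f,\one\rangle=\langle e_i,\one\rangle=x_i$, and so
$0=Q(e_i,e_i)=Q(f,e_i)=x_i^2-x_if_i$. Thus $f_i=x_i$. Applying (\ref{onW}) to
$f^2$, we obtain
$$\sum_{j\in I}f_j^2=\langle f,f\rangle=\langle f,e_i\rangle=x_if_i=f_i^2
\qquad(I\in\cI).$$
Consequently $f_j=0$ whenever $j\ne i$ lies in a member of $\cI$ together with
$i$, that is, for all $j\ne i$. So $f=x_ie_i$ and $e_i\in W$. By (\ref{onW}),
$e_i(I)=x_i>0$ for every $I\in\cI$.

We have shown that every index belongs to every member of $\cI$. Hence
$\cI=\{[n]\}$, and $F(p)=n^np_1\cdots p_n\le1$ by the inequality of arithmetic
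and geometric means. \qed

\section{The Proof of Theorem~\ref{thmConst} and Corollary~\ref{corPack}}

\subsection{A lower estimate for $\Lambda$}

Let $\vp$ be $1$ on the empty shape. For $\alpha\in\cA_k$, $k\ge1$, put
$$\vp(\alpha)=\prod_{i=1}^k\frac{k\alpha_i}{1+|\alpha|}$$
if the parts of $\alpha$ are linearly independent over $\Q$, and
$\vp(\alpha)=0$ otherwise. This is a Borel function.

We check (\ref{adm}). For $u\le0$ at most the empty set contributes. Let $u>0$,
and suppose that the sum is non-empty. Take coordinates with respect to a basis
of the $\Q$-span of the parts of $\beta$. The parts and $u$ become rational
vectors, and rational vectors that are independent over $\Q$ are independent
over $\R$. Now (\ref{adm}) follows from Theorem~\ref{thmVec} with
$$p_i=\frac{\beta_i}{|\beta|}\ge\frac{\beta_i}{1+u}.$$

The shapes with dependent parts form a null set. So (\ref{borel}) gives
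$$\Lambda\ge1+\sum_{k=1}^\infty\frac{k^k}{k!}\int_{[0,1]^k}
\frac{d\alpha_1\cdots d\alpha_k}{(1+\alpha_1+\dots+\alpha_k)^k}.$$
The $k$th derivative of $\ln(1+x)$ is $(-1)^{k-1}(k-1)!\,(1+x)^{-k}$.
Integrating $k$ times, we see that the last integral equals
$$\frac1{(k-1)!}\sum_{j=1}^k(-1)^{j+1}\binom kj\ln(j+1).$$
This proves the first inequality of Theorem~\ref{thmConst}. All terms of the
series over $k$ are positive, and the first seven exceed
$$0.6931,\quad0.5753,\quad0.3822,\quad0.2073,\quad0.0945,\quad0.0370,
\quad0.0127,$$
respectively. These numbers add up to $2.0021$, so $\Lambda>3$.

\subsection{An upper estimate for $\Lambda$}

Let $\vp$ be admissible, and let $n_1,\dots,n_k$ attain the maximum defining
$N(\alpha)$. Form $\beta$ by taking $n_i+1$ copies of each $\alpha_i$. Then
$|\alpha|\ge|\beta|-1$, and $\beta_I=\alpha$ for at least $N(\alpha)$ sets $I$.
Hence $\vp\le1/N$, which proves the second inequality of
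Theorem~\ref{thmConst}.

It remains to estimate $\int d\mu/N$. The empty shape contributes $1$. The
shapes with one part contribute
$$c=\int_1^\infty\frac{dy}{y(\lfloor y\rfloor+1)}
=\sum_{n=1}^\infty\frac{\ln(1+1/n)}{n+1}<0.792;$$
here the first nine terms add up to less than $0.692$, and the others to less
than $\sum_{n\ge10}1/(n(n+1))=0.1$.

For the remaining shapes, let $1/y$ and $1/z$ be the two smallest parts, with
$y\ge z\ge1$. The other parts form an arbitrary shape with parts in $[1/z,1]$,
and such shapes have total mass $\sum_{j\ge0}(\ln z)^j/j!=z$. So $\mu$ induces
the measure $dy\,dz/y$ on the pairs $(y,z)$.

For $z\le2$ we use $N\ge\lfloor y\rfloor+1$. This range contributes at most
$$\int_1^2\left(c-\frac{\ln z}2\right)dz=c+\frac12-\ln2.$$
For $z>2$ let $j$ be an integer nearest to $(z-1)/2$. Taking $j$ extra copies
of $1/z$ and $\lfloor y(1-j/z)\rfloor$ extra copies of $1/y$, we get
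$$N\ge\frac yz(j+1)(z-j)\ge\frac yz\cdot\frac{(z+1)^2-1}4=\frac{y(z+2)}4.$$
This range contributes at most $\int_2^\infty4\,dz/(z(z+2))=2\ln2$. Altogether
$$\Lambda\le\frac32+\ln2+2c<3.78.$$
Since $e^{-\gamma}=0.5614\ldots$, the bounds for $\kappa$ follow. \qed

\begin{rem}
We do not know whether the second inequality of Theorem~\ref{thmConst} is an
equality. By (\ref{borel}), it would be enough to show that $1/N$ becomes
admissible when it is set to zero on the shapes with rationally dependent
parts.
\end{rem}

\subsection{The proof of Corollary~\ref{corPack}}

Put $X=n/s$. The progressions $H_s(r)$ with $r\in R_s$ are pairwise disjoint,
as observed in \cite{PW}. Thus $g_s(n)\ge|R_s\cap[X]|$.

Conversely, let $A\subset[X]$ be such that the progressions $H_s(x)$, $x\in A$,
are pairwise disjoint. For each $r\in R_s$, the set $A$ contains at most one
number $mr$ with $m\le s$, because $mm'r\in H_s(mr)\cap H_s(m'r)$ for
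$m,m'\le s$.

If $x=mr\in A$ and $m>s$, then $x$ has a divisor $q(x)\in(\sqrt s,s]$. Indeed,
either $m$ has a prime factor in this interval, or we can multiply its prime
factors until the product first exceeds $\sqrt s$. The map $x\mapsto x/q(x)$ is
injective on these elements of $A$, since $x/q(x)=x'/q(x')$ implies
$q(x')x=q(x)x'\in H_s(x)\cap H_s(x')$. Therefore
$$g_s(n)\le|R_s\cap[X]|+X/\sqrt s.$$
The corollary now follows from (\ref{rough}) and Theorem~\ref{thmMain}. \qed

\begin{thebibliography}{99}

\bibitem{Chap} J.~Chapman, Partition regularity and multiplicatively syndetic
sets, \emph{Acta Arith.} 196 (2020), 109--138.

\bibitem{CEG} F.~Chung, P.~Erd\H{o}s and R.~Graham, On sparse sets hitting
linear forms, in: \emph{Number Theory for the Millennium I}, A K Peters, 2002,
257--272.

\bibitem{ES} P.~Erd\H{o}s and J.~Spencer, A problem in covering progressions,
\emph{Studia Sci. Math. Hungar.} 30 (1995), 149--154.

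\bibitem{FR} P.~Frankl and V.~R\"odl, Hypergraphs do not jump,
\emph{Combinatorica} 4 (1984), 149--159.

\bibitem{GSW} R.~L.~Graham, J.~H.~Spencer and H.~S.~Witsenhausen, On extremal
density theorems for linear forms, in: \emph{Number Theory and Algebra},
Academic Press, 1977, 103--109.

\bibitem{Kahn} J.~Kahn, A linear programming perspective on the
Frankl--R\"odl--Pippenger theorem, \emph{Random Structures Algorithms} 8
(1996), 149--157.

\bibitem{KaKa} J.~Kahn and P.~M.~Kayll, Fractional v.\ integral covers in
hypergraphs of bounded edge size, \emph{J. Combin. Theory Ser. A} 78 (1997),
199--235.

\bibitem{KK} T.~Khovanova and S.~Konyagin, Sequences of integers with missing
quotients and dense points without neighbors, arXiv:1104.0441 (2011).

\bibitem{LLY} J.~Li, S.~Li and X.~Yang, An exact formula for the density of
sets without $\{n,2n,3n\}$, arXiv:2612.11149 (2026).

\bibitem{MS} T.~S.~Motzkin and E.~G.~Straus, Maxima for graphs and a new proof
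of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{PW} A.~P\'or and D.~R.~Wood, Colourings of the Cartesian product of
graphs and multiplicative Sidon sets, \emph{Combinatorica} 29 (2009), 449--466;
arXiv:math/0511262.

\end{thebibliography}

\end{document}
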